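# Rigidity of Discrete Time Quasi-Crystals in the Thermodynamic Limit under Smooth and Discontinuous Driving

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that time quasi-crystalline order in disordered Ising systems survives weak local quasi-periodic perturbations for non-perturbatively long times. The bounds hold at fixed driving frequency, for every initial state and uniformly in the system size. They do not assume many-body localisation. In a chain perturbed with strength $\epsilon$, a typical spin keeps its subharmonic response for a time stretched-exponential in $1/\epsilon$. Any number of Diophantine tones is allowed, and finitely many derivatives of the waveform suffice. For two tones we obtain a lifetime beyond every power of $1/\epsilon$ in any dimension, for every frequency ratio and for all waveforms of bounded variation, including Fibonacci drives.

---

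Periodic driving and many-body localisation (MBL) together give rise to discrete time crystals [1]. Order in quasi-periodically driven (QPD) systems is more delicate, because the energies supplied by the drive form a dense set. Zhao, Mintert and Knolle [2] built a discrete time quasi-crystal (DTQC) from a *Floquet time spiral*, a QPD system that becomes periodic in a rotating frame. They then added perturbations that remain quasi-periodic in that frame. Exact diagonalisation of up to 12 spins over 1000 periods indicated that the subharmonic response survives.

Does this rigidity persist in arbitrarily large systems, and for how long? Else, Ho and Dumitrescu [3] proved stretched-exponentially slow heating for analytic high-frequency drives, but order in a chain then rests on assuming MBL for their effective Hamiltonian. Related theorems treat weak driving of models with a fixed number of distinct couplings [4]. For finitely differentiable drives the proven prethermal time is polynomial, which is almost optimal in that general setting [5]. Superpolynomial heating times are known for fast Thue–Morse drives [6]. For disordered QPD chains at fixed frequency the evidence is heuristic or numerical. MBL has been argued to be stable for two smooth tones and unstable for more [7], and Fibonacci drives were found to cause very slow relaxation [8].

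More is known without driving. There are quasi-polynomial memory times [9] and proofs of MBL conditional on an assumption about level statistics [10]. Closest to our first result, De Roeck, Giacomin, Huveneers and Prośniak proved unconditional localisation of non-resonant static segments [11].

Here we prove two unconditional lifetime bounds for QPD systems. The first is stretched-exponential. It covers the model and both perturbations of Ref. [2], as well as finitely differentiable drives with any number of tones. The second is superpolynomial, and it requires neither continuity of the drive nor any arithmetic condition on its two frequencies. The main idea in both cases is to control a finite neighbourhood of a typical spin, and then to show that this neighbourhood shields the spin from the rest of the system.

*Spiral Frames.* The model of Ref. [2] is

$$
H_0(t)=h_1(t)\sum_j\big(J_j\sigma^x_j\sigma^x_{j+1}-h^x_j\sigma^x_j\big)+h_2(t)\sum_j\big(\cos\Omega t\,\sigma^z_j-\sin\Omega t\,\sigma^y_j\big)+\frac\Omega2\sum_j\sigma^x_j .\tag{1}
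$$

The pair $(h_1,h_2)$ has period $T=2\pi/\omega$. It equals $(1,0)$ for $|t|\le T/4$ and $(0,\omega/2)$ during the rest of the period. Write $Z_j=\sigma^x_j$ and

$$
\phi=2\int_0^th_2,\qquad \phi_1=\int_0^t\big(h_1-\tfrac12\big),\qquad \phi_2=\int_0^th_1\cos\phi .
$$

Since $\phi$ is a multiple of $\pi$ whenever $h_1\ne0$, the propagator is $F(t)e^{-itD_0}$, with $D_0=\frac12\sum_jJ_jZ_jZ_{j+1}$ and

$$
F=e^{-i\Omega t\sum_j\sigma^x_j/2}\;e^{-i\phi\sum_j\sigma^z_j/2}\;e^{-i\sum_j(\phi_1J_jZ_jZ_{j+1}-\phi_2h^x_jZ_j)} .\tag{2}
$$

Conjugation by $F$ enlarges the support of a local operator by one site on each side. The result is a trigonometric polynomial in $\Omega t$, whose coefficients are $2T$-periodic in $t$ and smooth in the couplings.

We choose units with $2T=2\pi$ and absorb constant factors into the couplings. In the frame $F$, a local QPD perturbation of Eq. (1) then gives

$$
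\tilde H(t)=D_0+\sum_jV_j(t,\vec\Omega t),\qquad D_0=\sum_{b=(j,l)}J_bZ_jZ_l,\qquad\vec\Omega\in\mathbb R^m .\tag{3}
$$

Our theorems apply to any Hamiltonian of this form, with periodic boundary conditions, under two standing assumptions.

- The couplings $J_b$ are independent, lie in a fixed bounded interval and have uniformly bounded densities.
- Each $V_j(t,\vec\theta)$ is Hermitian and acts within distance $r$ of $j$. It is Borel measurable, $2\pi$-periodic in each argument and continuously differentiable in the couplings.

For functions of the couplings we write

$$
|O|_1=\sup\|O\|+\max_b\,\sup\|\partial O/\partial J_b\|,
$$

with suprema over all arguments. We measure the loss of order by

$$
\mathcal E_j(t)=\|\tilde U(t)^\dagger Z_j\tilde U(t)-Z_j\|,
$$

where $\tilde U$ is the propagator of Eq. (3). As an operator norm, this controls all initial states at once.

*Stretched-Exponential Lifetime.* Expand $V_j=\sum_{k\in\mathbb Z^m}V_{j,k}(t)e^{ik\cdot\vec\theta}$, and let $|k|$ be the maximum norm.

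**Theorem 1.** *Take a ring of $N\ge4(r+n)+2$ spins with bonds $(j,j+n)$, for fixed $n\ge1$. Suppose that for some $\kappa>0$, $\tau\ge m\ge1$ and $p>4\tau$,*

$$
\operatorname{dist}(k\cdot\vec\Omega,\mathbb Z)\ge\kappa|k|^{-\tau}\quad(k\ne0),\qquad\sum_k(1+|k|)^p|V_{j,k}|_1\le\epsilon\quad\text{for all }j .\tag{4}
$$

*There are $c>0$, depending only on $r$, $n$ and $p/\tau$, and $\epsilon_0>0$, independent of $N$ and the $V_j$, with the following property. Let $\epsilon<\epsilon_0$ and $R=\lfloor\min(\epsilon^{-c},N/4)\rfloor$. For each site $j$, with probability at least $1-\epsilon^c$:*

*(a) For all $t\ge0$,*

$$
\mathcal E_j(t)\le\epsilon^c+t\,e^{-R}.
$$

*(b) If only the terms $V_l$ with $|l-j|\le R$ are kept, the propagator equals $Y(t,\vec\Omega t)\,e^{-itD}\,Y(0,0)^\dagger$ for all $t$. Here $D$ is a static function of the $Z_l$, and $Y$ is a continuous unitary function on the torus with $\|Y-1\|\le\epsilon^c$.*

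In every ring with $N\ge4\epsilon^{-c}$, a typical spin therefore has $\mathcal E_j\le2\epsilon^c$ up to

$$
t_*=\exp(\epsilon^{-c}/2).
$$

For $p\ge5\tau$ the exponent $c$ can be taken independent of the number of tones. Almost every $\vec\Omega$ satisfies the first condition in Eq. (4) when $\tau>m$. No smoothness is needed in the first argument of $V_j$, so step pulses are allowed.

The perturbations of Ref. [2] are $J_zh_1\sum_j\sigma^z_j\sigma^z_{j+1}$ and $-\epsilon_zh_2\cos\Omega t\sum_j\sigma^z_j$. They satisfy Eq. (4) for every $p$, with $\epsilon$ proportional to $|J_z|+|\epsilon_z|$. The frequency used there is $\Omega=1/\sqrt2$ in our units, for which $\tau=1$. Part (b) shows that, on typical segments of length $\epsilon^{-c}$, such perturbations can be absorbed exactly into a deformed spiral frame.

*Discontinuous Drives.* A jump in the dependence on $\vec\theta$ violates Eq. (4). For two tones a different argument applies.

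**Theorem 2.** *Take nearest-neighbour bonds on a $d$-dimensional torus of side $N$. Let $m=1$ and let $\Omega$ be any real number. Suppose that $|V_j|_1\le\epsilon$, and that $\theta\mapsto V_j(t,\theta)$ has total variation at most $\epsilon$ in operator norm over the circle, for all $j$, $t$ and couplings.*

*For every integer $a\ge1$ there are $\epsilon_0$ and $N_0$, independent of $\Omega$ and the $V_j$, such that for $\epsilon<\epsilon_0$, $N\ge N_0$ and each $j$,*

$$
\mathbb P\Big(\sup_{0\le t\le\epsilon^{-a}}\mathcal E_j(t)\le\epsilon^{1/12}\Big)\ge1-\epsilon^{1/12}.
$$

The DTQC of Eq. (1) is thus rigid at every frequency ratio, even under square-wave perturbations.

The theorem also applies when the strong pulses themselves are aperiodic. Let $0<\alpha<1$ and $0\le\vartheta<1$, and put $y_l=l\alpha+\vartheta$ and $u_l=\lfloor y_l+\alpha\rfloor-\lfloor y_l\rfloor$. During step $l\ge0$, of duration $T$, apply $H_I=\sum J_bZ_jZ_{j'}$ if $u_l=0$ and $\frac\pi{2T}\sum_j\sigma^z_j$ if $u_l=1$. At time $t=(l+f)T$, with $0\le f<1$, the pulse angle is $\phi=\pi(\lfloor y_l\rfloor+fu_l)$. The propagator is $Fe^{-itD_0}$ with

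$$
F=e^{-i\phi\sum_j\sigma^z_j/2}\,e^{i(T\phi/\pi-\alpha t)H_I},\qquad D_0=(1-\alpha)H_I .
$$

At fixed $f$, both $\phi\bmod2\pi$ and $T\phi/\pi-\alpha t$ are piecewise linear functions of $y_l\bmod2$. Pulse errors and weak fields therefore satisfy the hypotheses of Theorem 2 with $\Omega=\pi\alpha/T$. For $\alpha=\vartheta=(3-\sqrt5)/2$ this is the Fibonacci time quasi-crystal of Ref. [8], in the regime where its longitudinal and transverse fields are both weak.

*Signature of the Order and Subharmonics of Every Tone.* Return to Eq. (1), and prepare spin $j$ with $Z_j=s_j=\pm1$ and the others arbitrarily. In the frame $F$, its flip probability is at most $\mathcal E_j^2/4$. The last factor of Eq. (2) preserves this probability, and the other two are single-spin rotations. Hence in the laboratory frame

$$
\big|\langle\vec\sigma_j\rangle_t-s_j(\cos\phi,\ \sin\phi\cos\Omega t,\ \sin\phi\sin\Omega t)\big|\le\mathcal E_j(t).
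$$

Since $\phi(t+T)=\phi(t)+\pi$, the ideal $y$ component has peaks at $k\omega/2\pm\Omega$ with odd $k$, as observed in Ref. [2]. For the polarised state of a long ring, the disorder-averaged magnetisation stays within $4\epsilon^c$ of this signal until $t_*$. The same bound then holds for its normalised Fourier amplitudes in any time window before $t_*$.

Ref. [2] asked for subharmonics of all driving frequencies, and Ref. [3] constructed such patterns at high frequency. Theorem 1 provides a rigid example at fixed frequency. Take $N$ divisible by $n$ and tones $\omega_{j+n}=\omega_j$, with $(\omega_2,\dots,\omega_n)/\omega_1$ Diophantine. Set

$$
H_0=\sum_jJ_j\xi_j\xi_{j+n}+\frac14\sum_j\omega_j\sigma^z_j,\qquad\xi_j=\cos\frac{\omega_jt}2\,\sigma^x_j+\sin\frac{\omega_jt}2\,\sigma^y_j .
$$

Each bond has period $2\pi/\omega_j$. The frame $F=\exp(-\frac{it}4\sum_j\omega_j\sigma^z_j)$ gives Eq. (3) in units with $\omega_1=2$, so spin $j$ oscillates at $\omega_j/2$. All $n$ subharmonics survive until $t_*$ under weak smooth local perturbations with the same tones, including those that couple the sublattices.

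*Discussion and Conclusion.* The rigidity seen numerically in Ref. [2] holds in the thermodynamic limit for stretched-exponentially long times. If the instability predicted for three or more tones [7] occurs, it needs at least this long to affect a typical spin. Disorder also protects the order beyond all polynomial times for finitely differentiable drives, and for discontinuous drives with two tones.

Both theorems are lower bounds and do not decide whether the lifetime is infinite. Theorem 2 does not reach the exponential time suggested by the simulations of Ref. [8]. The constants are far from optimal, and we do not claim that $\epsilon_0$ covers the simulated values of $J_z$.

---

## Supplementary Material: Proofs of Rigidity

Throughout, $\epsilon$ is sufficiently small and the observed site is $0$. Constants $C$ may change from line to line, but never depend on $\epsilon$, $N$ or the step of an iteration. "Diagonal" refers to the joint eigenbasis of the $Z_j$.

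### Smooth perturbations

We prove Theorem 1. The iteration renormalises the energies as in Refs. [10, 11] and truncates harmonics in the manner of Nash and Moser [12]. Each step uses up a fixed amount of the spatial decay rate. This rate starts at order $\ln(1/\epsilon)$, which suffices to reach lengths $\epsilon^{-c}$.

**Norms.** For now keep only the $V_l$ with $|l|\le R$, and let $\Lambda=[-R-r-n,R+r+n]$. Only spins in $[-R-r,R+r]$ are ever flipped. Bonds with $[l,l+n]\not\subset\Lambda$ commute with all operators constructed below, so we omit them from $D_0$ during the iteration.

We work with families of terms $e^{ik\cdot\vec\theta}X_Sf_{I,S,k}$. Here $I\subseteq\Lambda$ is an interval of $|I|$ sites, and $X_S$ flips the spins in $S\subseteq I$. The coefficient $f_{I,S,k}$ depends on the spin configuration $z$ in $I$, on the couplings, and periodically on $t$. Define

$$
\|V\|_{\mu,K}=\sum_{I,S,k}e^{\mu|I|}(1+|k|/K)^p\,|f_{I,S,k}|_1 .
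$$

This dominates the operator norm. Terms on disjoint intervals commute. Otherwise their commutator receives the label $(I\cup I',S\triangle S',k+k')$. Both weights and $|\cdot|_1$ are submultiplicative, so

$$
\|[V,V']\|_{\mu,K}\le2\|V\|_{\mu,K}\|V'\|_{\mu,K}.\tag{S1}
$$

A family is Hermitian if taking adjoints exchanges the terms $(I,S,k)$ and $(I,S,-k)$. A static diagonal family is written $D=\sum_ID_I$, with norm $\|D\|_\mu$.

**One step.** Consider $D+V$, with both families Hermitian. Fix a length $L$, a cutoff $K'\ge K$ and a threshold $\gamma<1/2$. Let $V^<$ contain the terms with $|I|\le L$ and $|k|\le K'$, and put $V^>=V-V^<$. Let $\bar V$ be the time average of the terms of $V^<$ with $S=\emptyset$ and $k=0$. We seek a solution of

$$
\dot A+i[D,A]=V^<-\bar V,\tag{S2}
$$

where the dot means $\partial_t+\vec\Omega\cdot\partial_\theta$.

For $S=\emptyset$ and $k=0$, take the coefficient of $A$ to be $\int_0^t(f-\bar f)$. For any other term the coefficient $\hat f$ must solve $\partial_t\hat f+i\lambda\hat f=f$, where

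$$
\lambda=k\cdot\vec\Omega+D(z^S)-D(z)
$$

and $z^S$ is the flipped configuration. Choose a smooth real $\chi$ that vanishes on $[0,\frac12]$ and equals $1$ on $[1,\infty)$. For *all* values of the couplings, define

$$
\hat f(t)=\int_0^{2\pi}g_u(\lambda)f(t-u)\,du,\qquad g_u(\lambda)=\frac{e^{-i\lambda u}\,\chi\big(\operatorname{dist}(\lambda,\mathbb Z)/\gamma\big)}{1-e^{-2\pi i\lambda}} .
$$

Then Eq. (S2) holds whenever all these $\lambda$ satisfy

$$
\operatorname{dist}(\lambda,\mathbb Z)\ge\gamma .\tag{S3}
$$

Moreover $A$ is Hermitian, because taking adjoints reverses the sign of $\lambda$ and $g_u(-\lambda)=\overline{g_u(\lambda)}$.

Since $\lambda$ depends on spins outside $I=[l_0,l_0']$, we must expand $g=g_u$ in intervals. For $[l,l']\supseteq I$, let $\lambda_{l,l'}$ be computed from the terms of $D$ contained in $[l,l']$. Then $g(\lambda)$ is the telescoping sum, over $I\subseteq[l,l']\subseteq\Lambda$, of

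$$
g^{l,l'}=g(\lambda_{l,l'})-g(\lambda_{l+1,l'})-g(\lambda_{l,l'-1})+g(\lambda_{l+1,l'-1}).
$$

Entries whose interval does not contain $I$ are omitted. The corresponding part of $A$ receives the label $([l,l'],S,k)$.

For $l<l_0$ and $l'>l_0'$, write $\lambda_{l,l'}=\lambda_*+v+v'+w$ with $\lambda_*=\lambda_{l+1,l'-1}$. The increments $v$, $v'$ and $w$ come from terms of $D$ containing only the endpoint $l$, only the endpoint $l'$, and both. Then

$$
g^{l,l'}=vv'\int_0^1\!\!\int_0^1g''(\lambda_*+yv+y'v')\,dy\,dy'+w\int_0^1g'(\lambda_*+v+v'+yw)\,dy .
$$

Only terms of $D$ that meet $S$ contribute. Let $v_l$ be twice the sum of $|D_{I'}|_1$ over those with left end $l$. Then $|v|_1\le v_l$. Since these terms extend from $l$ into $I$,

$$
\sum_{l<l_0}e^{\mu(l_0-l)}v_l\le2\|D\|_\mu .
$$

The same holds on the right, and $|w|_1\le2|D_{[l,l']}|_1$. If only one endpoint has moved, $g^{l,l'}$ is a first difference, with increment bounded by $v_l$ or its counterpart on the right.

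The derivatives of $g$ up to third order are at most $C\gamma^{-4}$. Hence $g$, $g'$ and $g''$, evaluated at the arguments above, have $|\cdot|_1\le C\gamma^{-4}(1+\|D\|_\mu)$. Summing over both endpoints gives

$$
\|A\|_{\mu,K}\le C\gamma^{-4}(1+\|D\|_\mu)^3\|V\|_{\mu,K}.\tag{S4}
$$

Again for all couplings, define $D'=D+\bar V$ and

$$
V'=V^>+(e^{i\operatorname{ad}A}-1)V-\int_0^1(e^{iu\operatorname{ad}A}-1)(V^<-\bar V)\,du .
$$

In the frame $e^{-iA}$ the Hamiltonian is $e^{i\operatorname{ad}A}(D+V)-\int_0^1e^{iu\operatorname{ad}A}\dot A\,du$. This equals $D'+V'$ whenever Eq. (S2) holds.

For $|k|>K'$ we have $(1+|k|/K')/(1+|k|/K)\le2K/K'$. If $\|A\|_{\mu,K}\le1$ and $0\le\mu'\le\mu$, Eq. (S1) therefore yields

$$
\|V'\|_{\mu',K'}\le\Big[e^{-(\mu-\mu')L}+(2K/K')^p+C\|A\|_{\mu,K}\Big]\|V\|_{\mu,K}.\tag{S5}
$$

The first term is absent if $L\ge|\Lambda|$.

**Iteration.** Choose $\delta>0$ with $\nu:=4+26\delta<\min(5,p/\tau)$. For $p\ge5\tau$ one may take $\delta=1/30$. Put

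$$
c_1=\frac\delta{12(2r+n+1)},\qquad c=\frac{c_1\delta}{100},\qquad\mu_0=c_1\ln\frac1\epsilon,\qquad x_0=\epsilon^{-1/6},
$$

$$
x_{s+1}=x_s^{1+\delta},\qquad K_s=x_s^{1/\tau},\qquad L_s=\frac\delta4\log_2x_s,\qquad\gamma_s=x_s^{-1-4\delta}.
$$

Step $s$ uses $L_s$, $\gamma_s$, $K=K_s$ and $K'=K_{s+1}$. Set $\mu_{s+1}=\mu_s-15$ if $L_s<|\Lambda|$, and $\mu_{s+1}=\mu_s$ otherwise. The first case occurs at most $1+2\delta^{-1}\ln|\Lambda|$ times. The total loss is thus at most $0.3\mu_0+C$, and $\mu_s\ge\mu_0/2$ for all $s$.

We claim that, for all couplings,

$$
\|V^{(s)}\|_{\mu_s,K_s}\le x_s^{-\nu},\qquad1+\|D_s\|_{\mu_s}\le x_0^\delta,\qquad\|A_s\|_{\mu_s,K_s}\le Cx_s^{-7\delta}.\tag{S6}
$$

Initially the norms of $V^{(0)}$ and $D_0$ are at most $C\epsilon^{1-c-\delta/12}$ and $C\epsilon^{-c-\delta/12}$. The first two bounds thus hold with room to spare. At each step they imply the third, by Eq. (S4).

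The terms in the bracket of Eq. (S5) are at most $x_s^{-5\delta}$, $2^px_s^{-\delta p/\tau}$ and $Cx_s^{-7\delta}$. Their sum is below $x_s^{-\nu\delta}$, which gives the first bound at step $s+1$. The second persists because $D$ changes in total by at most $\sum_sx_s^{-\nu}=o(1)$. This proves Eq. (S6).

**Resonances.** For $S=\emptyset$ and $k\ne0$, condition (S3) follows from Eq. (4), since $\kappa K_{s+1}^{-\tau}\ge\gamma_s$.

Now let $S\ne\emptyset$. Changing spins farther than $L_s$ from $S$ changes $\lambda$ by at most $4e^{-\mu_sL_s}x_0^\delta$. This is below $\gamma_s$, because $\mu_0\to\infty$ as $\epsilon\to0$. We may therefore fix those spins and impose (S3) with $2\gamma_s$ in place of $\gamma_s$. Using $\tau\ge m$, the number of remaining choices of $(S,z,k)$ is at most

$$
|\Lambda|\,2^{L_s}\,2^{3L_s}(3K_{s+1})^m\le C|\Lambda|x_s^{1+2\delta}.
$$

The bond $b=(\max S,\max S+n)$ has exactly one end in $S$. Hence $D_0$ contributes $\pm2$ to $\partial\lambda/\partial J_b$, while $D_s-D_0$ contributes $o(1)$, uniformly in the couplings. So $\lambda$ is monotone in $J_b$, with slope between $1$ and $3$ in modulus. Each condition then fails with probability at most $C\gamma_s$. The probability of a failure at any step is at most

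$$
C|\Lambda|\sum_sx_s^{-2\delta}\le\epsilon^c .
$$

**The exact frame.** Suppose that no failure occurs. By Eq. (S6), the product $Y=e^{-iA_0}e^{-iA_1}\cdots$ converges uniformly, with $\|Y-1\|\le Cx_0^{-7\delta}\le\epsilon^c/4$. Also $D_s$ converges to some $D$. In the frame reached after $s$ steps, the propagator differs from $e^{-itD_s}$ by at most $|t|x_s^{-\nu}$. Letting $s\to\infty$ and restoring the omitted bonds proves (b).

**The rest of the ring.** Let $\hat Z(t)=YZ_0Y^\dagger$, evaluated at $(t,\vec\Omega t)$. By (b), it is conserved by the restricted dynamics. Its commutator expansion contains only intervals through $0$. Equations (S1) and (S6) bound its norm with weight $e^{|I|}$ by a constant.

Restore the terms $V_l$ with $|l|>R$. At most $2(2r+n)$ of them overlap $\Lambda$. They commute with every term of $\hat Z$ that has $|I|\le R-r$. Therefore

$$
\Big\|\frac d{dt}\tilde U^\dagger\hat Z\tilde U\Big\|\le\sum_{|l|>R}\|[V_l,\hat Z]\|\le C\epsilon\,e^{-R}\le e^{-R}.
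$$

Integrating and using $\|\hat Z-Z_0\|\le\epsilon^c/2$ proves (a). ∎

### Finite clusters under discontinuous driving

We turn to Theorem 2. Let $\Lambda$ now be a cube of fixed radius $\ell$ about $0$, and let $N$ exceed the side of its $(r+1)$-neighbourhood. Constants may depend on $\ell$, but not on $\Omega$. For $B\subseteq\Lambda$, let $U_B$ be the propagator of $D_0+\sum_{j\in B}V_j$.

**Lemma 1.** *Under the hypotheses of Theorem 2, for each $B\subseteq\Lambda$, with probability at least $1-\epsilon^{1/11}$,*

$$
\|[U_B(t),Z_j]\|\le\epsilon^{1/6}\qquad\text{for all }j\text{ and }0\le t\le\exp(\epsilon^{-1/32}).
$$

The proof uses the Denjoy–Koksma mechanism and almost commuting return maps, both familiar from the renormalisation of cocycles [13].

*Proof.* Spins on which the perturbation does not act are conserved. Fix the values of those adjacent to the perturbed region, for which there are boundedly many choices. Up to an overall phase, what remains is a problem of bounded dimension, with basis projectors $\Pi_z$. Any two configurations $z\ne z'$ give opposite signs to some bond operator $\zeta_b=Z_jZ_l$, namely one leaving the set on which they differ.

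We use three elementary facts about unitaries of bounded dimension.

- A unitary that commutes with all $\Pi_z$ up to an error $e$ is within $Ce$ of a diagonal unitary.
- If $Q$ has $\gamma$-separated eigenvalues, its spectral projectors obey $\|[P,O]\|\le C\|[Q,O]\|/\gamma$ for every $O$.
- Replacing such a $Q$ by a unitary at distance $e\ll\gamma$ moves its eigenvalues by at most $e$ and its projectors by at most $Ce/\gamma$.

**Variation over a return time.** Let $U(t;\theta)$ be the propagator with initial phase $\theta$, and put $M=\epsilon^{-1/2}$. For each $s\ge0$, Dirichlet's theorem gives coprime integers $p_s,q_s$ with

$$
1\le q_s\le M^s,\qquad|q_s\Omega-p_s|\le M^{-s}.
$$

The points of $l\Omega+\mathbb Z$, for $0\le l<q_s$, lie within $1/q_s$ of distinct points of $\mathbb Z/q_s$. An interval of length $x$ thus contains at most $q_sx+3$ of them. It follows that every monotone sequence $\theta_0,\theta_1,\dots$ in an interval of length $2\pi x$ satisfies

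$$
\sum_l\ \sup_{0\le t\le2\pi q_s}\|U(t;\theta_{l+1})-U(t;\theta_l)\|\le C\epsilon\,(q_sx+3).\tag{S7}
$$

To see this, apply Duhamel's formula and split the time integral into $q_s$ periods. At each fixed time within a period, the integrand is bounded by the variation of the perturbation over $q_s$ translated arcs. These arcs cover the circle at most $q_sx+3$ times.

Put $Q_s=U(2\pi q_s;0)$, $\gamma=\epsilon^{1/8}$ and

$$
e_s=\max_z\ \sup_{0\le t\le2\pi M^s}\|[U(t;0),\Pi_z]\|.
$$

Then $e_0\le C\epsilon$. Call level $s$ *resonant* if two diagonal entries of $Q_s$ differ by less than $2\gamma$.

Suppose that $e_s\le\epsilon^{1/6}$ and that levels $0,\dots,s$ are non-resonant. Since $\epsilon^{1/6}\ll\gamma$, each $Q_{s'}$ with $s'\le s$ has $\gamma$-separated eigenvalues. Its spectral projectors can be labelled so that $\|P_{s',z}-\Pi_z\|=o(1)$.

**The eigenbasis drifts slowly.** For $s\ge1$, splitting the time $2\pi(q_s+q_{s-1})$ in two ways gives

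$$
U(2\pi q_s;2\pi q_{s-1}\Omega)\,Q_{s-1}=U(2\pi q_{s-1};2\pi q_s\Omega)\,Q_s .
$$

Reducing the phases modulo $2\pi$ and using Eq. (S7), we get $\|[Q_s,Q_{s-1}]\|\le C\epsilon M=C\epsilon^{1/2}$. Applying the second fact twice gives

$$
\|[P_{s,z},P_{s-1,z}]\|\le C\epsilon^{1/2}/\gamma^2=C\epsilon^{1/4}.
$$

Rank-one projectors at angle $\psi$ have distance $\sin\psi$ and commutator norm $\sin\psi\cos\psi$. Here $\psi=o(1)$, so the distance is also at most $C\epsilon^{1/4}$. Summing over levels, starting from $\|P_{0,z}-\Pi_z\|\le C\epsilon/\gamma$, we obtain

$$
\|P_{s,z}-\Pi_z\|\le C(s+1)\epsilon^{1/4}.\tag{S8}
$$

**The evolution is adiabatic up to the next level.** Write $t\le2\pi M^{s+1}$ as $2\pi kq_s+t'$, with $k$ an integer and $0\le t'<2\pi q_s$. Set $\theta_l=2\pi l(q_s\Omega-p_s)$ and $Q^{(l)}=U(2\pi q_s;\theta_l)$. Then

$$
U(t;0)=U(t';\theta_k)\,Q^{(k-1)}\cdots Q^{(0)},\qquad|\theta_k|\le2\pi M/q_s .
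$$

By Eq. (S7), the sequence $Q^{(l)}$ has total variation at most $C\epsilon^{1/2}$, and $U(t';\theta_k)$ is within $C\epsilon^{1/2}$ of $U(t';0)$. The gaps of $Q^{(l)}$ therefore stay above $\gamma/2$, and its spectral projectors have total variation at most $C\epsilon^{3/8}$.

Move $P_{s,z}$ through the product one factor at a time, replacing it at each stage by the spectral projector of the next factor. This shows that the product commutes with $P_{s,z}$ up to $C\epsilon^{3/8}$. Together with Eq. (S8),

$$
e_{s+1}\le e_s+C(s+1)\epsilon^{1/4}.
$$

Let $s_*=\lceil\epsilon^{-1/32}\rceil$. By induction, $e_s\le C\epsilon^{3/16}\ll\epsilon^{1/6}$ for $s\le s_*$, up to and including the first resonant level.

**Resonances are rare.** Fix $z\ne z'$, a bond $b$ that distinguishes them, and all couplings except $J_b$. Consider the values of $J_b$ for which $e_s\le\epsilon^{1/6}$ and the diagonal entries $z,z'$ of $Q_s$ differ by less than $2\gamma$.

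Suppose $J_b$ and $J_b+y$ are two such values, with $0<y\le1/(4q_s)$. In the interaction picture of the first, the change in the Hamiltonian is $y\zeta_b+O(y\epsilon^{1/6})$. Hence

$$
Q_s(J_b+y)=Q_s(J_b)\,e^{-2\pi iq_sy\zeta_b}+O(q_sy\,\epsilon^{1/6}).
$$

The two diagonal entries have modulus at least $1/2$ and rotate in opposite directions. This forces

$$
\sin(2\pi q_sy)\le4\gamma+Cq_sy\,\epsilon^{1/6},
$$

so $y\le2\gamma/q_s$. In each interval of length $1/(4q_s)$, these values of $J_b$ thus have measure at most $2\gamma/q_s$. Their probability is at most $C\gamma$.

Summing over pairs, exterior spins and levels, the probability of a resonance below level $s_*$ is at most $Cs_*\gamma\le\epsilon^{1/11}$. Otherwise $e_{s_*}\le C\epsilon^{3/16}$. Since $M^{s_*}\ge\exp(\epsilon^{-1/32})$, the lemma follows. ∎

### From finite clusters to the full lattice

The last step is a finite-size criterion that holds for arbitrary time dependence.

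**Lemma 2.** *For every integer $a\ge1$ there are $\ell$ and $C$, depending only on $a$, $d$ and $r$, with the following property. Suppose that $\|V_j(t)\|\le\eta\le1$ and*

$$
\|[U_B(t),Z_j]\|\le\eta\qquad\text{for all }B\subseteq\Lambda,\text{ all }j\text{ and }0\le t\le\eta^{-a}.
$$

*Then $\mathcal E_0(t)\le C\eta$ for $0\le t\le\eta^{-a}$.*

*Proof.* We may assume that $\eta$ is small. Work in the interaction picture of $D_0$, where $V_j$ acts within distance $\rho=r+1$ of $j$. Denote the propagators there by $\mathcal U_B(t,t')$, with $0\le t'\le t\le\eta^{-a}$. Write $O_B(t,t')=\mathcal U_B^\dagger O\,\mathcal U_B$. For $B'\subseteq B$, Duhamel's formula gives

$$
\|O_B(t,t')-O_{B'}(t,t')\|\le\int_{t'}^tdu\sum_{l\in B\setminus B'}\|[V_l(u),O_{B'}(t,u)]\|.\tag{S9}
$$

We prove the following by induction on $s=0,\dots,2a$. For every integer $k\ge1$ there is a distance $b(s,k)$, *independent of $\ell$*, such that

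$$
\|[O_B(t,t'),O']\|\le C\eta^k\|O\|\,\|O'\|\tag{S10}
$$

whenever $B\subseteq\Lambda$, $t-t'\le\eta^{-s/2}$, and the supports of $O$ and $O'$ are more than $b(s,k)$ apart. Here $C$ may depend on $\ell$, $s$ and $k$.

For $s=0$ this follows from the Dyson series with $b=2\rho k$, since $\sum_{j\in B}\|V_j\|\le C\eta$.

Assume the claim at level $s$, and put $k'=k+s+1$ and $b'=b(s,k')$. We first factor the evolution into local gates, in the spirit of Ref. [14]. Order the sites of $B$. Let $B_j$ be the set of predecessors of $j$, and let $B_j'$ contain those within distance $b'+2\rho$ of $j$. Then $\mathcal U_B$ is the ordered product of the unitaries

$$
G_j=\mathcal U_{B_j}^\dagger\,\mathcal U_{B_j\cup\{j\}} .
$$

Each $G_j$ is generated by $\mathcal U_{B_j}^\dagger V_j\,\mathcal U_{B_j}$. Define $G_j'$ in the same way with $B_j'$. For $t-t'\le\eta^{-s/2}$, Eqs. (S9) and (S10) bound the difference of the two generators by $C\eta^{k'-s/2}$. Hence

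$$
\|G_j-G_j'\|\le C\eta^{k'-s}.
$$

The support of $G_j'$ has diameter at most $w=2b'+6\rho$. By hypothesis, $G_j'$ commutes with every $Z_l$ up to $4\eta$. It is therefore a diagonal unitary times $e^{iE}$, where $\|E\|\le C\eta$ and both factors act within the same support.

Split a time interval of length at most $\eta^{-(s+1)/2}$ into at most $2\eta^{-1/2}$ intervals of length at most $\eta^{-s/2}$. Up to an error $C\eta^k$, the propagator is then a product of at most $C\eta^{-1/2}$ such gates. Move all diagonal factors to the left. They commute with each other, so conjugation by any product of them extends a support by at most $w$. The product becomes

$$
\Delta\prod_le^{iE_l},\qquad\sum_l\|E_l\|\le C\eta^{1/2},
$$

where $\Delta$ is the product of the diagonal gates and each $E_l$ has support of diameter at most $3w$.

Conjugate $O$ by this product and expand in nested commutators with the $E_l$. Terms of total order below $2k$ extend the support by at most $(6k+1)w$. All remaining terms sum to at most $C\eta^k\|O\|$. This proves Eq. (S10) at level $s+1$, with $b(s+1,k)=(6k+1)w$.

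Finally choose $\ell=b(2a,a+1)+\rho$. Apply Eq. (S9) to $O=Z_0$, with $B$ the whole lattice and $B'=\Lambda$. Only boundedly many terms outside $\Lambda$ overlap the support of $O_\Lambda$, and Eq. (S10) bounds each commutator by $C\eta^{a+1}$. The full and restricted evolutions of $Z_0$ therefore differ by at most $C\eta$ up to time $\eta^{-a}$. The restricted evolution stays within $\eta$ of $Z_0$ by hypothesis. ∎

*Proof of Theorem 2.* Apply Lemma 2 with $\eta=\epsilon^{1/6}$ and with $6a$ in place of $a$. For small $\epsilon$ we have $\epsilon^{-a}\le\exp(\epsilon^{-1/32})$. By Lemma 1, the hypothesis of Lemma 2 then fails with probability at most $2^{|\Lambda|}\epsilon^{1/11}\le\epsilon^{1/12}$. Otherwise $\mathcal E_0(t)\le C\epsilon^{1/6}\le\epsilon^{1/12}$ for all $0\le t\le\epsilon^{-a}$. ∎
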